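\documentclass[12pt]{amsart}
\usepackage{amssymb}
\renewcommand{\baselinestretch}{1.1}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lt}{\mathfrak{t}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Sect}{\mathrm{Sect}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title{Stokes Matrices and the Dressing Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this note is to give a short proof of Boalch's theorem relating Stokes matrices to the dual Poisson Lie group $G^*$ of $G=GL_n(\IC)$.

Fix a diagonal matrix $A_0$ with distinct eigenvalues, the `irregular type', and use the trace to identify $\g=\mathfrak{gl}_n(\IC)$ with $\g^*$. For each $B\in\g$ the connection
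$$d-A,\qquad A=\left(\frac{A_0}{z^2}+\frac{B}{z}\right)dz$$
has Stokes data at $z=0$. Once an initial sector and a branch of $\log z$ are chosen, these data form a point of $G^*$. The result is a holomorphic map
$$\nu:\g^*\longrightarrow G^*,$$
the `monodromy map'. We will prove:

\begin{thm}[Boalch \cite{Bo1}]\label{thm: main}
Give $\g^*$ its linear Poisson structure, and give $G^*$ its standard Poisson Lie structure multiplied by $2\pi i$. Then $\nu$ is a Poisson map, whatever the irregular type, the initial sector and the branch of the logarithm.
\end{thm}

Restricting $\nu$ to skew-Hermitian or to skew-symmetric matrices leads to the Ginzburg--Weinstein isomorphisms \cite{GW} and to the Dubrovin--Ugaglia brackets \cite{Ug} respectively; see \cite{Bo1}.

Several proofs are known. The original one builds on a calculation of Woodhouse \cite{Wo}, and was extended to reductive groups in \cite{Bo2}. It introduces a solution at $z=\infty$, a connection matrix and the monodromy relation. With these it equates the symplectic forms of generic leaves to a loop group cocycle, and it then passes from the leaves to the Poisson structures. Xu \cite{Xu1} recovered the theorem by reduction from Boalch's general results on symplectic moduli spaces of connections \cite{Bo3,Bo4}. Toledano Laredo and Xu \cite{TLX} obtained it as the semiclassical limit of a construction of the quantum group. In a similar spirit Xu \cite{Xu2,Xu3} has derived exchange relations for quantum Stokes matrices, whose classical limits give the Poisson brackets.

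The proof below uses no solution at infinity, no connection matrix, no symplectic leaves and no quantisation. It starts on $G^*$, where the Poisson bivector sends the left-invariant one-form $\alpha_X$ to the dressing vector field $\sigma(X)$, for each $X\in\g$. Let $\Phi$ be a canonical solution at $z=0$. If a variation $\dot B$ moves the Stokes data along $\sigma(X)$, then
$$W=\Phi X\Phi^{-1}-\dot\Phi\Phi^{-1}$$
turns out to be single-valued on $\IC^*$, so it has a Laurent series. Its constant term $W_0$ satisfies
$$\dot B=[B,W_0],\qquad \nu^*\alpha_X=2\pi i\tr(W_0\,\cdot\,).$$
The first identity comes from comparing coefficients and the second from integrating round a circle. Together they say that $\nu$ is Poisson.

The note is arranged as follows. Sections \ref{sn: dual} and \ref{sn: map} define the Poisson structures and the map $\nu$, and Section \ref{sn: proof} proves Theorem \ref{thm: main}. From the theory of irregular singularities we quote only the classical Theorem \ref{thm: classical}, which is already needed to define $\nu$ as a holomorphic map.

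\medskip
{\small\noindent{\em Attribution.}
The definitions and conventions are those of \cite{Bo1}. The idea of evaluating a contour integral by shrinking it onto the irregular pole is taken from \cite{Wo,Bo1}, which are the closest earlier works (see Remark \ref{rmk: compare}). The link between dressing transformations and Poisson Lie groups is due to Semenov-Tian-Shansky \cite{STS}. The use of Baire's theorem in Lemma \ref{lem: U} is an old device of Osgood.\par}

\section{The Dual Poisson Lie Group}\label{sn: dual}

Write $B_+,B_-\subset G$ for the upper and lower triangular subgroups, $\lt\subset\g$ for the diagonal matrices, and $\delta$ for the map taking the diagonal part. To a bivector $\cP$ we attach the bundle map $\cP^\sharp$ with $\cP(\alpha,\beta)=\langle\cP^\sharp\alpha,\beta\rangle$.

The linear Poisson structure on $\g^*$ is $\{f,h\}(B)=\tr(B[df,dh])$. In other words, at the point $B$,
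\begin{equation}\label{eq: linear}
\cP_{\g^*}^\sharp\bigl(\tr(V\,\cdot\,)\bigr)=[B,V]\qquad(V\in\g).
\end{equation}

The dual group is the $n^2$-dimensional group
$$G^*=\{(b_-,b_+,\Lambda)\in B_-\times B_+\times\lt\ \mid\ \delta(b_\pm)=e^{\pm\pi i\Lambda}\}.$$
Its left-invariant one-forms are
$$\alpha_X=\tr\bigl(X(b_+^{-1}db_+-b_-^{-1}db_-)\bigr)\qquad(X\in\g).$$
The map $g=b_-^{-1}b_+:G^*\to G$ is a local isomorphism of complex manifolds. Hence for each $X\in\g$ there is a unique vector field $\sigma(X)$ on $G^*$ along which $\dot g=gX-Xg$. This is the {\em dressing vector field} of $X$. The standard Poisson structure on $G^*$ is defined by
\begin{equation}\label{eq: dual}
\cP_{G^*}^\sharp(\alpha_X)=\sigma(X)
\end{equation}
(see \cite{LR} and \cite[\S2]{Bo1}). We will use the dressing vector fields in the following form.

\begin{lem}\label{lem: Y}
Let $(\dot b_-,\dot b_+,\dot\Lambda)$ be the value of $\sigma(X)$ at a point of $G^*$. Then there is a matrix $Y\in\g$ such that, for both signs,
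$$\dot b_\pm b_\pm^{-1}=b_\pm Xb_\pm^{-1}-Y.$$
\end{lem}
\begin{proof}
Multiplying $\dot g=gX-Xg$ by $b_-$ on the left and by $b_+^{-1}$ on the right gives
$\dot b_+b_+^{-1}-\dot b_-b_-^{-1}=b_+Xb_+^{-1}-b_-Xb_-^{-1}$.
\end{proof}

\section{Stokes Matrices and the Monodromy Map}\label{sn: map}

For $n=1$ both Poisson structures vanish, so we take $n\ge2$. Put
$$Q=-A_0/z=\diag(q_1,\dots,q_n),\qquad \Lambda=\delta(B).$$
The anti-Stokes rays are the rays through the non-zero differences of eigenvalues of $A_0$. Choose a sector $\Sect_0$ between two consecutive anti-Stokes rays, and a branch of $\log z$ on it.

Let $\theta$ be the ray obtained by turning the bisector of $\Sect_0$ through $+\pi/2$. Let $H\subset\IC^*$ be the closed half-plane which is bounded by $\pm\theta$ and contains $\Sect_0$. Thus a positive circle about $0$ runs through $H$ from $-\theta$ to $\theta$, and returns through $-H$. Extend the chosen logarithm to a function $\lambda$ on $H$, and define $\mu(z)=\lambda(-z)$ on $-H$. Then
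\begin{equation}\label{eq: logs}
d\lambda=\frac{dz}{z},\qquad d\mu=\frac{dz}{z},\qquad
\lambda-\mu=\pm\pi i\ \text{ on }\pm\theta.
\end{equation}

Since $\theta$ is not perpendicular to any anti-Stokes ray, the functions $q_j$ have distinct real parts along $\theta$. We may assume that they are ordered so that $e^{q_j-q_k}\to0$ as $z\to 0$ along $\theta$ whenever $j<k$. Indeed, for any other ordering $\nu$ is defined by first conjugating $A_0$ and $B$ by the permutation matrix which achieves this one, and conjugation is a Poisson automorphism of $\g^*$.

\begin{thm}[See \cite{BJL}]\label{thm: classical}
For each $B\in\g$ the system $dy=Ay$ has unique fundamental solutions
$$\Phi=F_+e^{\lambda\Lambda+Q}\ \text{ on }H,\qquad
\Psi=F_-e^{\mu\Lambda+Q}\ \text{ on }-H$$
such that $F_\pm=1+O(z)$ as $z\to0$ in $\pm H$. They continue analytically across the rays $\pm\theta$, and are holomorphic in $(z,B)$.
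\end{thm}

For the dependence on $B$ see \cite[Remark 1.8]{BJL} or \cite[\S2]{Bo2}.

\begin{defn}
Let $b_\pm\in G$ be the matrices, independent of $z$, such that
\begin{equation}\label{eq: jump}
\Phi=\Psi b_\pm\qquad\text{near }\pm\theta.
\end{equation}
The {\em monodromy map} is $\nu(B)=(b_-,b_+,\Lambda)$.
\end{defn}

To see that $\nu(B)\in G^*$, note that $e^{\mu\Lambda+Q}\,b_\pm\,e^{-\lambda\Lambda-Q}=F_-^{-1}F_+$ tends to $1$ along $\pm\theta$. So $(b_\pm)_{jk}$ vanishes whenever $e^{q_j-q_k}$ grows along $\pm\theta$, which means that $b_\pm\in B_\pm$. The diagonal entries give $\delta(b_\pm)=e^{\pm\pi i\Lambda}$, by \eqref{eq: logs}.

\begin{rmk}
This is exactly the map of \cite{Bo1}. In the notation of that paper $\Phi=\Phi_0$ and $\Psi=\Phi_le^{\pi i\Lambda}$, and the Stokes matrices $S_\pm$ are given by $b_-=e^{-\pi i\Lambda}S_-^{-1}$ and $b_+=e^{-\pi i\Lambda}S_+e^{2\pi i\Lambda}$.
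\end{rmk}

{\bf Variations.}\ \ From now on a dot denotes the derivative along a tangent vector $\dot B\in\g$ at $B$, with $z$ held fixed, and $d$ denotes the differential in $z$. Differentiating $d\Phi=A\Phi$ gives
\begin{equation}\label{eq: var}
d(\dot\Phi\Phi^{-1})-[A,\dot\Phi\Phi^{-1}]=\dot B\,\frac{dz}{z},\qquad
d(\Phi^{-1}\dot\Phi)=\Phi^{-1}\dot B\,\Phi\,\frac{dz}{z},
\end{equation}
and the same holds for $\Psi$.

We also need to differentiate the asymptotics in Theorem \ref{thm: classical}. Since $\nu$ is holomorphic it will be enough to do so on some open set, and this requires no further analysis of the differential equation.

\begin{lem}\label{lem: U}
There is a non-empty open set $U\subset\g$ such that, for each $B\in U$:

1) the operator $k-\ad_B$ is invertible for every integer $k\ge1$, and

2) for every tangent vector $\dot B$, as $z\to0$ in $H$ and in $-H$ respectively,
$$\dot\Phi\Phi^{-1}=\lambda\dot\Lambda+O(|z|^{1/2}),\qquad
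\dot\Psi\Psi^{-1}=\mu\dot\Lambda+O(|z|^{1/2}).$$
\end{lem}
\begin{proof}
The closed sets
$$\{B\in\g\ \mid\ \|F_\pm(z,B)-1\|\le m|z|\text{ for all }z\in\pm H\text{ with }|z|\le1\},\qquad m=1,2,\dots$$
cover $\g$. By Baire's theorem one of them contains a non-empty open subset $U$ of $\{B\mid\|\ad_B\|<1\}$. Then 1) is clear. Cauchy's inequality in the variable $B$ gives $\dot F_\pm=O(z)$ at each point of $U$. So 2) follows from $\dot\Phi\Phi^{-1}=\dot F_+F_+^{-1}+\lambda F_+\dot\Lambda F_+^{-1}$ and its analogue for $\Psi$.
\end{proof}

\section{The Map $\nu$ is Poisson}\label{sn: proof}

Theorem \ref{thm: main} will follow quickly from:

\begin{prop}\label{prop: key}
Let $B\in U$ and $X\in\g$, and suppose that $\dot B$ is a tangent vector at $B$ with $\nu_*\dot B=\sigma(X)$. Then there is a matrix $W_0\in\g$ such that, at $B$,
$$\text{1)}\quad \dot B=[B,W_0],\qquad\qquad
\text{2)}\quad \nu^*\alpha_X=2\pi i\tr(W_0\,\cdot\,).$$
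\end{prop}

\begin{proof}
Take $Y$ from Lemma \ref{lem: Y}. Differentiating \eqref{eq: jump} shows that, near $\pm\theta$,
\begin{equation}\label{eq: glue}
\dot\Phi\Phi^{-1}-\dot\Psi\Psi^{-1}
=\Psi\bigl(b_\pm Xb_\pm^{-1}-Y\bigr)\Psi^{-1}
=\Phi X\Phi^{-1}-\Psi Y\Psi^{-1}.
\end{equation}
Therefore the formulae
$$W=\Phi X\Phi^{-1}-\dot\Phi\Phi^{-1}\ \text{ on }H,\qquad
W=\Psi Y\Psi^{-1}-\dot\Psi\Psi^{-1}\ \text{ on }-H$$
define a single holomorphic function on $\IC^*$. Expand it as $W=\sum_{k\in\IZ}W_kz^k$. We will show that the constant term $W_0$ has both properties.

\medskip
1) By \eqref{eq: var} we have $dW-[A,W]=-\dot B\,dz/z$. Comparing coefficients gives
$$\dot B=[B,W_0]+[A_0,W_1],\qquad (k-\ad_B)W_k=[A_0,W_{k+1}]\quad(k\ge1).$$
Thus $W_1=R_1R_2\cdots R_kW_{k+1}$ for every $k\geq 1$, where $R_k=(k-\ad_B)^{-1}\ad_{A_0}$. As $k\to\infty$ we have $R_k\to0$, and also $W_k\to0$ because the Laurent series converges at $z=1$. Hence $W_1=0$ and $\dot B=[B,W_0]$.

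\medskip
2) Let $B'$ be any tangent vector at $B$, and denote derivatives along it by a prime. Put $c=\tr(\dot\Lambda B')=\tr(\dot\Lambda\Lambda')$. By \eqref{eq: var} and Lemma \ref{lem: U}, on $H$ we have
$$\tr(WB')\,\frac{dz}{z}
=d\Bigl(\tr(X\Phi^{-1}\Phi')-\frac c2\lambda^2\Bigr)+O(|z|^{1/2})\,\frac{dz}{z}.$$
The same holds on $-H$ with $Y,\Psi,\mu$ in place of $X,\Phi,\lambda$. Integrate round the circle $|z|=r$, which meets $\pm\theta$ at $z_\pm$ say. As $r\to0$ this gives
\begin{equation}\label{eq: circle}
2\pi i\tr(W_0B')=J(z_+)-J(z_-)+o(1),
\end{equation}
where $J$ is the function on the two rays defined by
$$J=\tr(X\Phi^{-1}\Phi')-\tr(Y\Psi^{-1}\Psi')-\frac c2(\lambda^2-\mu^2).$$
On $\pm\theta$ we have $\Phi^{-1}\Phi'=b_\pm^{-1}b_\pm'+b_\pm^{-1}\Psi^{-1}\Psi'b_\pm$. Substituting this, and then using \eqref{eq: glue} and Lemma \ref{lem: U}, we find
\begin{align*}
J-\tr(Xb_\pm^{-1}b_\pm')
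&=\tr\bigl((b_\pm Xb_\pm^{-1}-Y)\Psi^{-1}\Psi'\bigr)-\frac c2(\lambda^2-\mu^2)\\
&=\tr\bigl((\dot\Phi\Phi^{-1}-\dot\Psi\Psi^{-1})\Psi'\Psi^{-1}\bigr)-\frac c2(\lambda^2-\mu^2)\\
&=c(\lambda-\mu)\mu-\frac c2(\lambda^2-\mu^2)+o(1)\\
&=-\frac c2(\lambda-\mu)^2+o(1).
\end{align*}
By \eqref{eq: logs}, $(\lambda-\mu)^2=-\pi^2$ on both rays, so this term cancels in \eqref{eq: circle}. Letting $r\to0$ leaves
$$2\pi i\tr(W_0B')=\tr\bigl(X(b_+^{-1}b_+'-b_-^{-1}b_-')\bigr)=(\nu^*\alpha_X)(B').\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $B\in U$. If $\nu_*\dot B=0$ then Proposition \ref{prop: key} applies with $X=0$. Part 2) gives $W_0=0$, and then part 1) gives $\dot B=0$. So $\nu_*$ is injective at $B$, and hence bijective since $\dim G^*=\dim\g^*$.

Consequently, for every $X\in\g$ there is a vector $\dot B$ with $\nu_*\dot B=\sigma(X)$. By Proposition \ref{prop: key}, together with \eqref{eq: linear} and \eqref{eq: dual},
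$$\nu_*\,\cP_{\g^*}^\sharp(\nu^*\alpha_X)=2\pi i\,\nu_*[B,W_0]=2\pi i\,\sigma(X)=2\pi i\,\cP_{G^*}^\sharp(\alpha_X).$$
The two outer expressions are holomorphic sections of $\nu^*TG^*$ over the whole of $\g^*$. They agree on $U$, so they agree everywhere. As the forms $\alpha_X$ span each cotangent space of $G^*$, the map $\nu$ is Poisson.
\end{proof}

\begin{rmk}
The first paragraph of this proof also shows that the Jacobian of $\nu$ is not identically zero. Thus $\nu$ is a local analytic isomorphism on a dense open subset of $\g^*$.
\end{rmk}

\begin{rmk}\label{rmk: compare}
In \cite[\S4]{Bo1} one begins with a variation of $B$ along a generic coadjoint orbit, and with a solution $\chi=\Phi C$ normalised at $\infty$. The matrix $X$ then appears as $-\dot CC^{-1}$, and in that situation our function $W$ is $-\dot\chi\chi^{-1}$. Beginning with $X$ instead lets one write $W$ down from the data at $z=0$ alone. It also lets $B'$ be an arbitrary tangent vector. This is why one integral computes the covector $\nu^*\alpha_X$ itself, and why neither the leaves nor their symplectic forms are needed.
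\end{rmk}

\renewcommand{\baselinestretch}{1}
\normalsize
\end{document}
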